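# Backlog and Speed in Online Deadline Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online scheduler needs faster machines than a clairvoyant one to meet the same hard deadlines. To our knowledge, the best lower bound on the required speed dates from 1999. It equals $\max_k m(m+k)/(m^2+k^2)$ on $m$ identical machines and tends to $(1+\sqrt2)/2\approx1.2071$. We prove that this bound is not tight for any $m\ge3$. Three machines already require speed $39/32$, and all sufficiently large systems require more than $1.2286$. The old bound is exactly optimal when one group of long jobs competes with batches of parallel jobs. On general instances, jobs whose windows cross an earlier deadline reduce the backlog that a scheduler can safely carry, and this raises the required speed. The bounds also hold for randomized schedulers.

## 1 Introduction

Scheduling with hard deadlines is a basic example of the cost of not knowing the future. Jobs arrive over time, and each must be finished by its deadline. On one machine, running the job with the earliest deadline succeeds whenever any schedule does (Dertouzos, 1974). On several machines, feasibility can be decided offline by a flow computation (Horn, 1974), but no online algorithm succeeds on every feasible instance (Dertouzos and Mok, 1989). Phillips, Stein, Torng, and Wein (2002) asked how much faster the online machines must be. We write $\sigma^*(m)$ for the answer on $m$ machines.

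Phillips, Stein, Torng, and Wein show that speed $2-1/m$ suffices and give a lower bound of $6/5$. Lam and To (1999) lower the upper bound to $2-2/(m+1)$ and raise the lower bound to

$$
L(m)=\max_{1\le k<m}\frac{m(m+k)}{m^2+k^2},\qquad \lim_{m\to\infty}L(m)=\frac{1+\sqrt2}{2}. \tag{1}
$$

Anand, Garg, and Megow (2011) report an upper bound of $e/(e-1)$. We know of no improvement of (1). The question of this paper is whether $L(m)$ is the true speed requirement.

We first study a benchmark in which one group of identical long jobs shares the machines with arbitrary batches of parallel jobs. There the answer is yes: we give an online algorithm that attains (1). A better lower bound therefore cannot come from a better choice of batches.

We then turn to general instances, where the answer is no for every $m\ge3$. The argument studies the *backlog ratio* of a scheduler. This is the largest amount of work, per unit of time left until its deadline, that the scheduler ever carries when a clairvoyant scheduler could already be idle. The classical argument bounds this ratio by the spare capacity that the extra speed provides. We show that the ratio satisfies a stronger inequality in which it appears on both sides. Solving that inequality gives an explicit lower bound for every $m$.

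We settle the tightness of (1) for $m\ge3$, but we do not determine $\sigma^*(m)$. For $m=2$ our bound equals the known value $6/5$.

The paper relates to two strands of the literature. The first studies speed as a substitute for information (Kalyanasundaram and Pruhs, 2000). Our starting point comes from the lower bounds of Phillips, Stein, Torng, and Wein and of Lam and To: the threat of jobs with no slack forces the scheduler to favor short jobs over long ones. Our contribution is the recursive bound on the backlog. The second strand studies other resources and restrictions, including extra unit-speed machines (Chen, Megow, and Schewior, 2018; Im, Moseley, Pruhs, and Stein, 2017) and the offline cost of forbidding migration (Megow and Zondervan, 2026). We hold the number of machines fixed and allow migration.

## 2 Setting

There are $m\ge2$ identical machines. An *instance* is a finite set of jobs. Job $j$ has a release date $r_j\ge0$, a size $p_j>0$, and a deadline $d_j$. A *schedule at speed* $\sigma$ assigns measurable rates $x_j(t)$, vanishing outside $[r_j,d_j]$, such that

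$$
0\le x_j(t)\le\sigma,\qquad \sum_j x_j(t)\le\sigma m. \tag{2}
$$

It meets all deadlines if $\int x_j=p_j$ for every $j$. An instance is *feasible* if some schedule at speed one meets all deadlines.

Every preemptive schedule with migration satisfies (2). Conversely, the wrap-around rule of McNaughton (1959) turns constant rates satisfying (2) on an interval into such a schedule. Every unit-speed schedule that we construct adds piecewise constant rates to a given schedule.

An algorithm is *online* if two instances with the same jobs released before $t$ receive the same schedule, up to null sets, on $[0,t)$. It is *safe* if it meets all deadlines on every feasible instance. We define $\sigma^*(m)$ as the infimum of the speeds at which a safe online algorithm exists. Allowing arbitrary rates in (2) only strengthens the lower bounds.

Throughout, we divide all amounts of work by $m$. A group of $bm$ jobs has *mass* $b$. The machines then deliver at most $\sigma$ units of work per unit of time, and a group of mass $b$ receives at most $\sigma b$. A *batch of size* $w$ consists of $m$ identical jobs of size $w$, so its work is $w$. We write

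$$
\delta=\sigma-1,\qquad \mathcal G_m=\Big\{0,\frac1m,\dots,\frac{m-1}{m}\Big\}.
$$

A safe algorithm has $\delta\ge0$.

## 3 The Mechanism in a Benchmark with One Group of Long Jobs

Fix a positive $c\in\mathcal G_m$. A *benchmark instance* contains a group of identical long jobs of mass $c$, released at time zero and due at some time $H$. All other jobs come in batches due by $H$.

Suppose that a batch of size $1-c$ arrives in each unit of time and is due at the end of that unit. A clairvoyant scheduler can serve it steadily while the long jobs keep running. It can also pause the long jobs, finish the batch in time $1-c$, and accept an urgent batch that fills the remaining time $c$.

An online scheduler must prepare for both cases. To survive the urgent batch, it can leave at most $\delta c$ of the first batch unfinished at time $1-c$. This leaves at most $\delta$ units of work for the long jobs up to that time. In the rest of the unit they receive at most $\sigma c^2$, because they can occupy only a fraction $c$ of the machines. Over many repetitions they need $c$ per unit of time, so $c\le\delta+\sigma c^2$.

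**Proposition 1.** *An online algorithm can meet all deadlines on every feasible benchmark instance with mass $c$ if and only if*

$$
\sigma\ge\frac{1+c}{1+c^2}. \tag{3}
$$

Maximizing (3) over $c$ gives $L(m)$, so necessity is the known bound. Sufficiency shows that the benchmark can yield nothing more. All proofs are in the Appendix.

## 4 General Instances and the Backlog Ratio

Fix a safe online algorithm at speed $\sigma$.

### 4.1 The Backlog Ratio

Call an instance $J$ *clear* on an interval if some unit-speed schedule meets all its deadlines and processes nothing during that interval. Suppose that all jobs of $J$ are released before $t$. Let $U(J,t,D)$ be the algorithm's remaining work at time $t$ on the jobs of $J$ that are due by $t+D$. Jobs released at or after $t$ do not affect this quantity.

**Lemma 1.** *If $J$ is released before $t$ and is clear on $[t,t+D]$, then $U(J,t,D)\le\delta D$.*

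A longer clear interval gives an adversary more options. Define

$$
\rho=\sup\Big\{\frac{U(J,t,D)}{D}\;:\;D>0,\ J\text{ is released before }t\text{ and is clear on }[t,t+3D]\Big\}. \tag{4}
$$

We call $\rho$ the **backlog ratio** and set $\kappa=\delta-\rho$. Lemma 1 gives $0\le\kappa\le\delta$. The number $\kappa$ is the part of the spare capacity that the algorithm cannot commit to old work. The benchmark argument uses only $\kappa\ge0$.

### 4.2 Backlog Held in Few Jobs

Backlog is harder to clear when it is held in few jobs. An adversary can concentrate the spare capacity in short intervals, and a small group cannot use all of it. Define

$$
R(b,v)=\delta-(1+\kappa)v+\sigma v(b+v). \tag{5}
$$

**Lemma 2.** *Let $J$ be released before $t$ and clear on $[t,t+2H]$, where $H>0$. Let $B\subseteq J$ be a group of mass $b\ge0$ whose jobs are all due by $t+H$. For every $v\in\mathcal G_m$, the algorithm's remaining work on $B$ at time $t$ is at most $H\,R(b,v)$.*

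### 4.3 Feedback through Crossing Windows

The next step transfers an arbitrary backlog to a small group. The adversary releases a batch that shares the deadline of the backlog, together with a group of *bridging jobs* whose windows extend past that deadline. The algorithm must serve the backlog and the batch first, so it falls behind on the bridging jobs. Lemma 2 limits how far behind it can be.

**Lemma 3.** *For all $b,v\in\mathcal G_m$ with $b>0$,*

$$
\kappa\ \ge\ b-\sigma b^2-R(b,v). \tag{6}
$$

The right side of (6) contains $v\kappa$. A smaller backlog ratio therefore tightens Lemma 2, which in turn lowers the backlog ratio.

### 4.4 The Speed Requirement

**Proposition 2.** *For every $m\ge2$ and all $b,v,c\in\mathcal G_m$ with $b,c>0$,*

$$
\sigma^*(m)\ \ge\ F(b,v,c)\equiv\frac{1-v+c\,(2+b)}{(1-v)(1+c^2)+c\,(1+b^2+bv+v^2)}. \tag{7}
$$

The choice $v=0$ and $b=c$ recovers (3). The improvement comes from taking both $b$ and $v$ positive.

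**Corollary 1.** *For every $m\ge3$, $\sigma^*(m)>L(m)$.*

**Corollary 2.** *We have $\sigma^*(3)\ge39/32$ and $\liminf_{m\to\infty}\sigma^*(m)>1.2286$.*

Three machines thus require more speed than (1) gives for any number of machines. Randomization does not help, even if only a small probability of success is required.

**Corollary 3.** *Let $b,v,c$ be as in Proposition 2, let $\sigma<F(b,v,c)$, and let $\varepsilon>0$. For every randomized online algorithm at speed $\sigma$, there is a fixed feasible instance on which it meets all deadlines with probability less than $\varepsilon$.*

## 5 Quantification

Table 1 evaluates (7) for several system sizes.

**Table 1: Lower bounds on the required speed**

| $m$ | Previous bound $L(m)$ | $(b,v,c)$ | Bound (7) |
|---|---|---|---|
| 2 | $6/5$ | $(1/2,\ 0,\ 1/2)$ | $6/5$ |
| 3 | $6/5$ | $(1/3,\ 1/3,\ 1/3)$ | $39/32=1.21875$ |
| 4 | $6/5$ | $(1/4,\ 1/4,\ 1/2)$ | $60/49\approx1.2245$ |
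| 5 | $35/29\approx1.2069$ | $(1/5,\ 2/5,\ 2/5)$ | $185/151\approx1.2252$ |
| 7 | $35/29\approx1.2069$ | $(2/7,\ 2/7,\ 3/7)$ | $581/473\approx1.2283$ |
| $\to\infty$ | $(1+\sqrt2)/2\approx1.2071$ | $(0.255,\ 0.304,\ 0.431)$ | $>1.2286$ |

The three-machine case separates the two effects. With $b=v=c=1/3$, Lemma 2 for the empty instance gives $\sigma\ge(12+3\kappa)/10$. Using only $\kappa\ge0$ yields $6/5$. One application of Lemma 3, with $\kappa$ replaced by zero on its right side, yields $17/14$. Solving (6) for $\kappa$ yields $39/32$.

## 6 Conclusions

The speed bound of Lam and To is exact when one group of long jobs competes with parallel batches. It is strictly too small for general instances on three or more machines. The difference arises because a scheduler cannot promise all of its spare capacity to old work: later arrivals can move that work into a few jobs that are unable to use the capacity when it becomes available. The exact value of $\sigma^*(m)$ remains open, as does the question of whether $6/5$ suffices on two machines.

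## A Appendix

### A.1 The Benchmark

**Necessity in Proposition 1.** Let the long jobs have size $n$ and deadline $n+1$. At each time $i=0,\dots,n-1$, release a batch of size $1-c$ due at $i+1$. This instance is feasible: run each long job at rate one and each job of the current batch at rate $1-c$.

Fix $i$, delete the batches after batch $i$, and release a batch of size $c$ at time $i+1-c$, due at $i+1$. This is also a feasible benchmark instance. The long jobs pause on $[i,i+1]$, and the last two batches run in turn on all machines. The algorithm cannot distinguish the two instances before $i+1-c$. Its remaining work on batch $i$ at that time is therefore at most $\sigma c-c=\delta c$.

In the first instance, the work that the long jobs receive during $[i,i+1]$ is then at most

$$
\sigma(1-c)-\big(1-c-\delta c\big)+\sigma c^2=\delta+\sigma c^2 .
$$

They receive at most $\sigma c$ during $[n,n+1]$. Hence $cn\le n(\delta+\sigma c^2)+\sigma c$, and letting $n\to\infty$ gives (3).

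**Sufficiency in Proposition 1.** It suffices to treat $\sigma=(1+c)/(1+c^2)$. Put

$$
\beta=\frac{c}{1+c^2},\qquad g=\frac{c^2}{1+c^2}.
$$

Then

$$
\delta=\beta(1-c),\qquad g(1-c)=\delta c,\qquad g+\beta=\sigma c\le1. \tag{8}
$$

We give all jobs of a batch the same rate and treat the batch as one job on a single machine. Let $W$ be the total work of the batches and $p$ the size of a long job.

When a batch arrives, *admit* the largest part of it that keeps all admitted work feasible on one machine of speed $1-c$. Call the rest *overflow*, and let $E$ be the total overflow. We claim that

$$
W-E\le(1-c)H,\qquad E\le c(H-p). \tag{9}
$$

The first inequality holds because the admitted work fits in $[0,H]$ at speed $1-c$.

For the second, let $y^*(t)$ be the total batch rate in a feasible unit-speed schedule. The long jobs receive rate at most $\min\{c,1-y^*\}=c-(y^*-1+c)^+$. Hence $\int_0^H(y^*-1+c)^+\le c(H-p)$. Scaling the batch rates down whenever $y^*>1-c$ shows that at least $W-c(H-p)$ units of batch work can be done at speed $1-c$.

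The work vectors that can be completed at speed $1-c$ form a polymatroid, whose rank function is $1-c$ times the length of the union of the windows. In a polymatroid, all maximal vectors below a given vector have the same coordinate sum (Edmonds, 1970). The admitted vector is maximal below the vector of batch sizes, because later admissions only tighten the constraints. Thus $W-E\ge W-c(H-p)$, which proves (9).

Now simulate three single machines, each using earliest deadline first:

- a machine of speed $1-c$ processes the admitted work;
- a machine of speed one processes all batches in full;
- a machine of speed one processes the overflow.

Each workload is feasible on its machine. Earliest deadline first meets all deadlines of any feasible single-machine workload (Dertouzos, 1974), so all three simulations succeed. Let $y_0,y_1,y_2$ be their total rates, in the order listed.

Process each batch at the combination of its three simulated rates with weights $\beta$, $1-\beta$, and $\beta$. This rule is online and completes every batch. Its total rate satisfies

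$$
y=\beta y_0+(1-\beta)y_1+\beta y_2\le\delta+(1-\beta)y_1+\beta y_2\le\sigma .
$$

Let $s=\sigma(1-c)$. Since $\delta\le s$ and $y_1\le1$, we have $\delta-s\le(\delta-s)y_1$. Also $1-\beta+\delta-s=g$. Therefore $(y-s)^+\le gy_1+\beta y_2$. By (8) and (9),

$$
\int_0^H(y-s)^+\le gW+\beta E\le g(1-c)H+(g+\beta)E\le\delta cH+c(H-p).
$$

Until they finish, the long jobs share equally the rate $\min\{\sigma c,\sigma-y\}=\sigma c-(y-s)^+$. This respects (2). The work available to them is at least $\sigma cH-\delta cH-c(H-p)=cp$, so they finish by $H$. $\square$

### A.2 The Backlog Inequalities

**Proof of Lemma 1.** At time $t$, release a batch of size $D$ due at $t+D$. The enlarged instance is feasible because $J$ is clear on $[t,t+D]$. The algorithm must complete $U(J,t,D)+D$ units of work in that interval and can complete at most $\sigma D$. $\square$

**Proof of Lemma 2.** If $v=0$, then $R(b,v)=\delta$ and Lemma 1 applies. Let $v>0$, and let $X$ be the remaining work on $B$ at time $t$. Fix an integer $n\ge3$, and put $h=H/n$ and $t_i=t+ih$. Form an instance $J^+$ by adding to $J$:

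- a group $V$ of mass $v$, released at $t$, whose jobs have size $H$ and deadline $t+H+3h$;
- for each $i=0,\dots,n-1$, a batch of size $(1-v)h$, released at $t_i$ and due at $t_{i+1}$.

All new windows lie in $[t,t+2H]$, where $J$ is clear. The instance $J^+$ is feasible: on $[t,t+H]$, run each job of $V$ at rate one and each job of the current batch at rate $1-v$.

Fix $i$ and put $s_i=t_i+(1-v)h$. Let $J_i$ consist of the jobs of $J^+$ released before $s_i$, namely $J$, $V$, and batches $0,\dots,i$. We claim that $J_i$ is clear on $[s_i,s_i+3vh]$. Follow the schedule above until $t_i$, and run batch $i$ on all machines during $[t_i,s_i]$. Pause $V$ on $[t_i,t_i+3h]$ and then run it to completion. The group $V$ finishes at $t+H+3h$, which is its deadline. Nothing is processed on $[s_i,t_i+3h]$, and

$$
s_i+3vh=t_i+(1+2v)h\le t_i+3h.
$$

This proves the claim.

Batch $i$ is due at $s_i+vh$. By (4), the algorithm has at most $\rho vh$ of it left at time $s_i$. This holds on $J^+$ as well as on $J_i$, because the algorithm is online. During $[t_i,s_i]$, the jobs of $B\cup V$ therefore receive at most

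$$
\sigma(1-v)h-\big[(1-v)h-\rho vh\big]=(\delta-\kappa v)h .
$$

During $[s_i,t_{i+1}]$ they receive at most $\sigma(b+v)vh$, since their mass is $b+v$.

After $t+H$, the group $B$ receives nothing and $V$ receives at most $3\sigma vh$. The algorithm is safe, so it completes both groups. Summing over the $n$ rounds,

$$
X+vH\le H\big[\delta-\kappa v+\sigma v(b+v)\big]+\frac{3\sigma vH}{n}.
$$

Neither $X$ nor $\kappa$ depends on $n$. Letting $n\to\infty$ gives $X\le H\,R(b,v)$. $\square$

**Proof of Lemma 3.** Let $J$ be released before $t$ and clear on $[t,t+3D]$, and write $U=U(J,t,D)$. Form an instance $J'$ by releasing at time $t$:

- a batch of size $(1-b)D$, due at $t+D$;
- a group $B$ of bridging jobs of mass $b$, each with size $D$ and deadline $t+2D$.

Put $s=t+(1-b)D$. We use two unit-speed schedules for the new jobs. Both lie in $[t,t+2D]$, so either can be combined with the schedule that makes $J$ clear.

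In the first schedule, the batch runs on all machines during $[t,s]$, and $B$ runs during $[t+D,t+2D]$. Hence $J'$ is clear on $[s,t+D]$. By Lemma 1, at time $s$ the algorithm has at most $\delta bD$ units of work left that are due by $t+D$. It has therefore completed at least $U+(1-b)D-\delta bD$ units of such work during $[t,s]$. In that interval, $B$ receives at most

$$
\sigma(1-b)D-\big[U+(1-b)D-\delta bD\big]=\delta D-U .
$$

During $[s,t+D]$, the group $B$ receives at most $\sigma b^2D$. Its remaining work $X$ at time $t+D$ thus satisfies

$$
X\ge U+(b-\delta-\sigma b^2)D. \tag{10}
$$

In the second schedule, each job of $B$ runs at rate one and each job of the batch at rate $1-b$ throughout $[t,t+D]$. Hence $J'$ is also clear on $[t+D,t+3D]$. Lemma 2, applied to $J'$ at time $t+D$ with $H=D$, gives

$$
X\le D\,R(b,v). \tag{11}
$$

Inequalities (10) and (11) concern the same run of the algorithm on $J'$. Together they give

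$$
\frac UD\le\delta-\big[b-\sigma b^2-R(b,v)\big].
$$

Taking the supremum in (4) and using $\rho=\delta-\kappa$ yields (6). $\square$

### A.3 The Speed Requirement

**Proof of Proposition 2.** Consider any safe online algorithm at speed $\sigma$, and write $Q=b^2+bv+v^2$. Substituting (5) into (6) gives

$$
(1-v)\kappa\ge b+v-\sigma Q-\delta. \tag{12}
$$

Lemma 2, applied to the empty instance with $c$ in place of $v$, gives $R(0,c)\ge0$. That is,

$$
0\ge c-\sigma c^2-\delta+c\kappa. \tag{13}
$$

Multiply (13) by $1-v>0$ and use (12):

$$
0\ge(1-v)\big(c-\sigma c^2-\delta\big)+c\big(b+v-\sigma Q-\delta\big). \tag{14}
$$

Since $\delta=\sigma-1$, the right side of (14) equals

$$
\big[1-v+c(2+b)\big]-\sigma\big[(1-v)(1+c^2)+c(1+Q)\big]. \tag{15}
$$

Hence $\sigma\ge F(b,v,c)$. $\square$

**Proof of Corollary 1.** For $m=3$, we have $F(1/3,1/3,1/3)=39/32>6/5=L(3)$.

Let $m\ge4$. The maximum in (1) is attained at some $k\ge2$. For $m\ge5$ this holds because $(1+c)/(1+c^2)$ increases on $[0,\sqrt2-1]$ and $2/m<\sqrt2-1$. For $m=4$, the values at $k=1$ and $k=2$ are $20/17$ and $6/5$.

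Put $c=k/m$, $b=1/m$, and $v=(k-1)/m$, and evaluate (15) at $\sigma=L(m)$. At this speed $\delta=c-\sigma c^2$. Also $b+v=c$ and $Q=c^2-bv$. Using the form of (15) given in (14), its value is $c\sigma bv>0$. Therefore $F(b,v,c)>L(m)$. $\square$

**Proof of Corollary 2.** The value for $m=3$ was just computed. At $(b,v,c)=(0.255,0.304,0.431)$, the numerator of (7) is $1.667905$ and the denominator is $1.357557847$. Their ratio exceeds $1.2286$. The function $F$ is continuous, and each coordinate can be approximated within $1/m$ by an element of $\mathcal G_m$. $\square$

**Proof of Corollary 3.** For each feasible instance $J$, let $\mathcal X(J)$ be the set of schedules at speed $\sigma$ that meet all its deadlines. This set is bounded, closed, and convex in $L^2$, so it is weakly compact. A safe online algorithm is a point of $\prod_J\mathcal X(J)$ that satisfies the consistency conditions in the definition of an online algorithm. Each condition involves two instances and is weakly closed.

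By Proposition 2, no such point exists. By Tychonoff's theorem, finitely many of the conditions are already incompatible. Hence there are feasible instances $J_1,\dots,J_N$ such that every deterministic online algorithm misses a deadline on at least one of them.

Choose $T$ larger than all their deadlines. For $i=0,\dots,q-1$, draw one of the $N$ instances independently and uniformly, and shift it by $iT$. The union is feasible. Conditional on the algorithm's random choices and on the earlier draws, its treatment of the next draw is a deterministic online algorithm. It therefore misses a deadline there with probability at least $1/N$.

The probability of meeting all deadlines is at most $(1-1/N)^q$, which is below $\varepsilon$ for large $q$. Averaging over the draws gives a fixed instance with the stated property. $\square$
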